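\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eu}{\chi_{\rm top}}
\newcommand\Biro{{\rm Bir}^{\circ}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Connected components in fixed degree]{On the connected components of the variety of plane Cremona transformations of fixed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

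\maketitle

\section*{Introduction}

The birational maps of the complex projective plane of degree exactly $d$ form a quasi-projective variety $\Biro_d$. Cerveau and D\'eserti \cite{CD} described it for $d\leqslant3$. Bisi, Calabri and Mella \cite{BCM} found its irreducible components for every $d$: there is one for each homaloidal type, and it is rational. They also showed that $\Biro_d$ is connected for $d\leqslant6$, and asked what happens for larger $d$. The question is recorded as open in \cite{BF1}.

Later, Blanc and Calabri \cite{BC} studied the degenerations in which the degree drops. Calabri, Cantat, Massarenti, Maucourant and Mella \cite{CCMMM} estimated the number $N(d)$ of irreducible components of $\Biro_d$. They proved
\[
\sqrt{\ln2}\leqslant\limsup_{d\to\infty}\frac{\ln\ln N(d)}{\sqrt{\ln d}}\leqslant2\sqrt{\ln2},
\]
together with similar bounds for $\sum_{e\leqslant d}N(e)$. These estimates do not say whether the components meet.

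Here we count connected components. Let $C(d)$ be their number. We call a homaloidal type \emph{isolated} if the maps of that type form an open and closed subset of $\Biro_d$. This subset is then an irreducible component which meets no other. Let $I(d)$ be the number of isolated types of degree $d$, so that $I(d)\leqslant C(d)\leqslant N(d)$.

\begin{theorem}\label{main}
There is a constant $c$ such that, for every sufficiently large $d$,
\[
\sqrt{\ln2\,\ln d}-c\leqslant\ln\ln I(d)\leqslant\ln\ln N(d)\leqslant\sqrt{\ln2\,\ln d}+2\ln\ln d+c.
\]
In particular, $\ln\ln C(d)\sim\sqrt{\ln2\,\ln d}$.
\end{theorem}

\begin{corollary}
The variety $\Biro_d$ is connected for only finitely many $d$, and the number of its connected components grows faster than any power of $d$.
\end{corollary}

The threshold given by the proof is very large, and we do not determine the finite set of degrees for which $\Biro_d$ is connected.

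The main difficulty is that base points can collide and change the type while the degree stays the same. Our first restriction on such collisions holds for all types.

\begin{theorem}\label{bmy}
Let $f_0\in\Biro_d$, $d\geqslant2$, lie on an irreducible component whose general element has $r$ base points. Then every base point of $f_0$ has multiplicity less than $d-d/(8r)$.
\end{theorem}

We prove this in \S\ref{degen}. We deduce that certain de Jonqui\`eres factors can be removed from a family of constant degree, leaving a family of constant degree. In \S\ref{isol} we remove such factors from both ends of a long composition, and obtain isolated types. In \S\ref{count} we produce many of them in each large degree.

A family of Cremona transformations deforms the singularities of the graph. These are sandwiched singularities, and our point of view owes much to their deformation theory, due to de Jong and van Straten \cite{JS}. Theorem \ref{bmy} is in the spirit of Wahl's local versions of the Miyaoka--Yau inequality \cite{W}. The idea of counting types through the number of their distinct multiplicities comes from \cite{CCMMM}. The upper bound uses the classical reduction by de Jonqui\`eres maps, for which see \cite{A,BF2}.

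\section{Notation and known results}

We work over $\C$ and refer to \cite{A} for the classical theory. The \emph{type} of $f\in\Biro_d$ is the list $\tau=(d;m_1,\dots,m_r)$ of the multiplicities of its base points, infinitely near ones included. It satisfies Noether's equations
\begin{equation}\label{noether}
\sum m_i=3d-3,\qquad\sum m_i^2=d^2-1.
\end{equation}
The maps of type $\tau$ form a constructible set $B_\tau$.

\begin{theorem}[{\cite[Theorem 1 and its proof]{BCM}}]\label{bcm}
The irreducible components of $\Biro_d$ are the closures of the sets $B_\tau$. The maps whose base points are in general position are dense in $B_\tau$.
\end{theorem}

Let $X_f$ be the normalization of the graph of $f$. Let $H$ and $H'$ be the pull-backs of a line from the source and from the target. Then $H+H'$ is ample. The singularities of $X_f$ are rational, and its minimal resolution is the blow-up of the base points of $f$.

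\begin{remark}\label{lattice}
On a smooth surface resolving $f$, the classes $E$ with $E^2=K\cdot E=-1$ and $H\cdot E=0$ are the total exceptional classes $E_i$ over the source. The nonzero numbers $H'\cdot E_i$ are the multiplicities of $f$. So the Picard lattice, with the classes $K,H,H'$, determines the type. It follows that the type of $f$ determines that of $f^{-1}$. The two maps have the same number $r(f)$ of base points. Each irreducible curve with $H\cdot C=0$ has a class of the form $E_i-\sum_{j\in S}E_j$.
\end{remark}

Let $X$ be the blow-up of $\PP^2$ at general points. A \emph{net} is a class in the orbit of $H$ under the Weyl group. Each net $H_1$ defines a birational morphism onto a plane, the \emph{$H_1$-plane}, which contracts disjoint $(-1)$-curves \cite{DO}. For finitely many nets this holds on a dense open set of configurations. We identify points of different planes when they are images of the same $(-1)$-curve. All compositions below take place between such planes, more general points being blown up when needed.

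A composition $g\circ f$ is \emph{general} if $f^{-1}$ and $g$ have no common base point. If $f$ and $g$ have types $(d;m_i)$ and $(d';m'_j)$, it has type $(dd';d'm_i,m'_j)$.

\begin{definition}\label{ext}
Let $\Psi$ have degree $k$ and let $e\geqslant7$. Let $T$ be a set of at most $2e-2$ base points of $\Psi$, and complete it by general points to $q_1,\dots,q_{2e-2}$. Let $u_j\geqslant0$ be the multiplicity of $\Psi$ at $q_j$, and put $\kappa=\sum u_j<3k$. Let $J$ be the de Jonqui\`eres map of degree $e$ whose inverse has simple base points $q_j$ and multiplicity $e-1$ at a further general point $a$. We set
\[
\Psi[e,T]=\Psi\circ J.
\]
This map has degree $d=ek-\kappa>(e-3)k$. Its base points are a point $p_0$ of multiplicity $d-k$, points $p_j$ of multiplicity $k-u_j$, and the base points of $\Psi$ outside $T$, with unchanged multiplicities. Their number is $r(\Psi)+2e-1-|T|$.

We say that the points of $T$ are \emph{flipped}, and that the points $p_j$ with $u_j=0$ are \emph{new}. When the operation is iterated, $p_j$ inherits any label carried by $q_j$.
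\end{definition}

\section{Degenerations of constant degree}\label{degen}

A \emph{family} is a morphism $t\mapsto f_t$ from a pointed smooth curve $(\Delta,0)$ to $\Biro_d$. We shrink $\Delta$ and make finite base changes without comment.

\begin{lemma}\label{graph}
For every family there is a flat projective morphism $\cX\to\Delta$, with $\cX$ normal and finite over $\PP^2\times\PP^2\times\Delta$, whose fibres are the surfaces $X_{f_t}$.
\end{lemma}

\begin{proof}
The flat limit of the graphs contains the graph of $f_0$, and both have multidegree $(1,d,1)$. So the limit is irreducible and generically reduced. Let $\cX$ be the normalization of the total space. Its general fibre is $X_{f_t}$. Its special fibre is reduced, with normalization $X_{f_0}$. By Riemann--Roch on a resolution,
\[
\chi(X_f,n(H+H'))=(d+1)n^2+3n+1
\]
for every $f\in\Biro_d$. Hence the special fibre has the same Hilbert polynomial as its normalization, and the two coincide.
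\end{proof}

\begin{lemma}\label{open}
Suppose that, for every $f\in B_\tau$, each singular point of $X_f$ is Du Val or is a cone over a rational normal curve of degree at least $5$. Then $B_\tau$ is open in $\Biro_d$.
\end{lemma}

\begin{proof}
Take a family with $f_0\in B_\tau$. After a finite base change, every one-parameter deformation of these singularities has a simultaneous resolution; see \cite[Theorem 4.28]{KM} and \cite[\S8]{P}. So $\cX$ has one over a small disc. The second cohomology of the resolved fibres, with the classes $K,H,H'$, is constant. By Remark \ref{lattice}, $f_t\in B_\tau$. As $B_\tau$ is constructible, it is open.
\end{proof}

We use the following form of the Bogomolov--Miyaoka--Yau inequality. If $(S,D)$ is a projective dlt surface pair, with $D$ reduced and $K_S+D$ nef, then
\begin{equation}\label{langer}
(K_S+D)^2\leqslant3\eu(S\setminus D).
\end{equation}
Indeed, a multiple of $K_S+D$ is effective by abundance. So \cite[Theorem 0.1]{L} bounds the left side by three times the orbifold Euler number, and that number is at most $\eu(S\setminus D)$.

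\begin{proof}[\textbf{Proof of Theorem \ref{bmy}.}]
Choose a family through $f_0$ whose general member has $r$ base points, all proper. The general fibre $X_t$ of $\cX$ is smooth, with $K_{X_t}^2=9-r$ and $\eu(X_t)=r+3$.

Apply semistable reduction and the minimal model program over $\cX$; see \cite[Chapter 7]{KM}. We get a birational morphism $\cY\to\cX$ such that $\cY$ is $\mathbb Q$-factorial and terminal, the special fibre $Y_0=\sum S_i$ is reduced, $(\cY,Y_0)$ is dlt, and $K_\cY$ is nef over $\cX$. It is an isomorphism over the smooth locus of $\cX$. Thus one component $S_0$ is birational to $X_{f_0}$, and the others map to points.

Let $D_i=S_i\cap\bigcup_{j\ne i}S_j$. Since $\cY$ has isolated singularities, $K_\cY|_{S_i}=K_{S_i}+D_i$. Therefore \eqref{langer} applies to $(S_i,D_i)$ for $i>0$, and
\begin{equation}\label{ksq}
\sum_i(K_{S_i}+D_i)^2=9-r.
\end{equation}

\emph{Step 1. We have $\sum_i\eu(S_i\setminus D_i)\leqslant r+3$.}
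Compute $\eu(X_t)$ by integrating over $Y_0$ the Euler characteristics of the Milnor fibres. At a point of $S_i\setminus D_i$ the surface $Y_0$ is normal. The Milnor fibre then has $b_1=0$ by \cite{GS}, so its Euler characteristic is at least $1$, with equality outside a finite set. It remains to see that the points of the $D_i$ contribute $0$.

Triple points are simple normal crossing points, so they do. Near a point lying on just two components $S_i,S_j$, take the index one cover of $S_i$. It is \'etale off the point and makes both components Cartier. The pairs $(\cY,S_i)$ and $(S_i,S_i\cap S_j)$ are plt near the point, and remain so on the cover. Hence upstairs $S_i$ is normal and the Cartier curve $S_i\cap S_j$ is smooth. The cover is therefore smooth, with a normal crossing special fibre. Our Milnor fibre is a free quotient of that of $xy=t$, and has Euler characteristic $0$.

\emph{Step 2. We have $\eu(S_0\setminus D_0)\geqslant3$.}
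Let $\widetilde S$ be the minimal resolution of $S_0$. The curves contracted by its morphism to the source plane form a forest. Root each tree at the strict transform of a general line through the corresponding point. Let $b$ be the number of connected components $\Gamma$ of the preimage of $D_0$. Let $n$ be the number of exceptional curves of $S_0\to\PP^2$ not in $D_0$. Then $\eu(S_0\setminus D_0)=3+n-b$. It suffices to show that each $\Gamma$ has a child outside $\Gamma$, because these children are distinct and are among the $n$ curves.

Suppose that $\Gamma$ has none. Contract $(-1)$-curves in $\Gamma$ until none is left, and then continue to contract down to the plane. The total transform of the line always has simple normal crossings, so a curve has at most two neighbours when it is contracted. The remaining curves of $\Gamma$ can only be contracted from the top down, and each has a parent at that moment. So each has at most one child, and they form a chain. Thus $\Gamma$ contracts to a smooth or cyclic quotient point. Over that point $K_{S_0}+D_0$ is numerically equivalent to a nonzero effective exceptional divisor. This contradicts its nefness over $\cX$.

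\emph{Step 3.}
Let $B$ be the pull-back of $K_{S_0}+D_0$ to $\widetilde S$. By \eqref{langer}, \eqref{ksq} and the two steps above, $B^2\geqslant9-4r$. The divisor $B-K_{\widetilde S}$ is exceptional over $X_{f_0}$ and has coefficients at most $1$. Hence $B\cdot H=B\cdot H'=-3$.

Let $p$ be a proper base point of $f_0$ of maximal multiplicity $d-k$. The lines through $p$ give a fibre class $F$ on $\widetilde S$, with $F\cdot H=1$ and $F\cdot H'=k$. Only one curve exceptional over the source meets a general fibre, and it is a section. So $\beta=-B\cdot F\geqslant1$. The class $B+\frac\beta2(H+H'/k)$ is orthogonal to $F$, and the Hodge index theorem gives
\[
0\geqslant\Bigl(B+\frac\beta2\Bigl(H+\frac{H'}k\Bigr)\Bigr)^2\geqslant9-4r-6\beta+\frac{\beta^2d}{2k}.
\]
As $r\geqslant3$ and $\beta\geqslant1$, we get $d/(2k)\leqslant4r-3$. Thus $k>d/(8r)$.
\end{proof}

From now on the generic member of the family has base points in general position. We may assume that they are defined over $\K=\C(\Delta)$. Let $X$ be their blow-up and let $\cO=\cO_{\Delta,0}$. The special fibre of the source plane defines a valuation $v$ of $\K(X)$. A linear system on $X$, viewed as a space of rational functions, has a basis whose residues are linearly independent. These residues span its \emph{reduction}.

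\begin{definition}
A net is \emph{good} if its reduction defines a birational map. A basis as above then gives its plane a model $\PP^2\times\Delta$, unique up to $\PGL_3(\cO)$, whose special fibre again defines $v$. We denote limits at $t=0$ by a bar. Two good nets $H_1,H_2$ define a map whose limit is birational, of degree at most $H_1\cdot H_2$. The pair is \emph{stable} if equality holds.

A finite set of sections of a smooth family of surfaces is \emph{curvilinear} if, near each point of the special fibre, the sections lie on a divisor smooth over $\Delta$.
\end{definition}

For a stable pair, the limit of a base point of multiplicity $m$ is a base point of multiplicity at least $m$. If a curvilinear set is blown up one section at a time, the exceptional curves of the special fibre have classes $E_i$ or $E_i-E_j$ with $i<j$.

\begin{lemma}\label{free}
Let $(H_1,H_2)$ be stable. Let $\cW\to\Delta$ be smooth and projective, with a morphism to the $H_1$-plane which is birational on each fibre. Suppose that $H_2$ is base point free on the generic fibre, and that $H_2\cdot C\geqslant0$ for all curves $C\subset W_0$ with $H_1\cdot C=0$. Then the net $H_2$ is base point free on $\cW$.
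\end{lemma}

\begin{proof}
On $W_0$ write the net as $M+Z$, with fixed part $Z$. Stability gives $H_1\cdot Z=0$. Then $1\leqslant M^2=1-2H_2\cdot Z+Z^2$ forces $Z=0$. A birational net with no fixed part and self-intersection $1$ has no base points.
\end{proof}

The next lemma removes a de Jonqui\`eres factor.

\begin{lemma}\label{peel}
Let $f=\Psi[e,T]=\Psi\circ J$, with the notation of Definition \ref{ext}. Let $H,H_1,H'$ be the nets of the source, the middle plane and the target, and let $(H,H')$ be stable. Suppose that $\Psi$ has a base point of multiplicity $k-l$ with $8r(f)\,l\leqslant d$, and that either
\begin{itemize}
\item[(a)] $|T|\leqslant e-2$, or
\item[(b)] $|T|=e-1$, $\kappa<k$, and the multiplicities in $T$ are not all equal.
\end{itemize}
Then $(H_1,H')$ is stable and $\bar a$ is not a base point of $\bar\Psi$.

If $\kappa<k$, then $(H,H_1)$ is also stable. In that case a general member of $H$ on the blow-up of the middle plane along $a$ is smooth over $\Delta$, so the $q_j$ are curvilinear there. Moreover, no base point of $\Psi$ of multiplicity greater than $\kappa$ has the same limit as $a$ or as some $q_j$.
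\end{lemma}

\begin{proof}
Choose affine coordinates $x,y$ on the source in which the lines through $p_0$ are $x=\text{const}$, and $p_j=(x_j,y_j)$ with $x_j\in\cO$. The $x_j$ are distinct. The members of $H'$ have degree at most $k$ in $y$, and those of $H_1$ have degree at most $1$ in $y$. Let $d-k'$ be the multiplicity of $\bar f$ at $\bar p_0$. Then $k'$ is the degree in $y$ of the reduction of $H'$, and it is also the degree of $\bar x$ as a function on the target plane. Put $\rho=k-k'\geqslant0$.

\emph{Step 1. The net $H_1$ is good.}
Let $w$ be a coordinate, with nonconstant residue, on the pencil of lines through the given base point of $\Psi$. On the target plane $w$ has degree $l$, so $\bar w$ has degree at most $l$. Theorem \ref{bmy} gives $k'>l$, whence $\bar w\notin\C(\bar x)$. As $\bar w$ has degree at most $1$ in $y$, the functions $\bar x,\bar w$ generate the residue field. In the coordinates $(x,w)$, the net $H_1$ consists of the curves of bidegree $(1,1)$ through one point. After a change of these coordinates in $\PGL_2(\cO)^2$ it is spanned by $1,x,w$. So it is good.

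Let $\bar e\leqslant e$ and $\bar k\leqslant k$ be the degrees of $\bar J$ and $\bar\Psi$. At $\bar a$ the maps $\bar J^{-1}$ and $\bar\Psi$ have multiplicities $\bar e-1$ and $\bar k-k'$. Therefore
\begin{equation}\label{drop}
d\leqslant\bar e\bar k-(\bar e-1)(\bar k-k')\leqslant(e-1)k'+k,
\qquad\text{so}\qquad(e-1)\rho\leqslant\kappa.
\end{equation}
If $\kappa<k$, then $d>(e-1)k$ and so $\bar e=e$.

\emph{Step 2.}
Suppose that $\rho>0$, and put $q(x)=\prod_{u_j=0}(x-\bar x_j)$. We claim that
\begin{equation}\label{lead}
k'\deg q\leqslant d-k',
\end{equation}
and that $q$ divides $\bar A$ whenever $A(x)y+B(x)\in\cO[x,y]$ vanishes at all new points.

Let $c$ be a root of $q$ of multiplicity $s$, and let $O$ be the local ring of $\cO[x]$ at the point $t=0$, $x=c$. Let $V\subset O\oplus Oy$ consist of the elements vanishing at the $s$ corresponding new points. This module is reflexive, hence free, because $O$ is regular of dimension $2$. Its determinant is the product of the $s$ factors $x-x_j$. A member $G\in\cO[x,y]$ of $H'$ has multiplicity at least $k$ at these points. So it belongs to $\Sym^kV$ at each prime of height one, and thus $G\in\Sym^kV$.

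The reduction $\bar V$ has a basis $(x-c)^{s_1}$, $(x-c)^{s_2}y+b(x)$ with $s_1+s_2=s$. Since $\deg_y\bar G\leqslant k'$, we can write
\[
\bar G=\sum_{i\leqslant k'}b_i(x)\,(x-c)^{s_1(k-i)}\bigl((x-c)^{s_2}y+b(x)\bigr)^i,
\]
with $b$ and the $b_i$ regular at $c$. The reduction of $H'$ has no fixed component and $\rho>0$, so $s_1=0$. This proves the assertion on $\bar A$. It also shows that $q^{k'}$ divides the coefficient of $y^{k'}$ in $\bar G$. For general $G$ this coefficient is nonzero of degree at most $d-k'$, which gives \eqref{lead}.

\emph{Step 3. We have $\rho=0$.}
Suppose that $\rho>0$. In case (a), $\deg q\geqslant e$. Then \eqref{drop} and \eqref{lead} give $2k'\leqslant k$. Hence $\kappa\geqslant(e-1)k/2\geqslant3k$, which is false.

In case (b), $\deg q=e-1$. Choose a basis $\Gamma,x\Gamma,Z$ of $H_1$ with independent reductions, where $\Gamma=A_1y+B_1$ has degree $e-1$ and $Z=A_2y+B_2$ has degree $e$. By Step 2, $\bar A_1=0$. Since $H_1$ is good, $\bar A_2$ is then a nonzero constant multiple of $q$. The polynomial $A_2B_1-A_1B_2$ has degree at most $2e-2$ and vanishes at every $x_j$. Hence, up to a constant,
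\[
\bar\Gamma=\bar B_1=\prod_{u_j>0}(x-\bar x_j).
\]

Use $x$ and $z=Z/\Gamma$ as coordinates on the middle plane, and write $q_j=(x_j,z_j)$. On the line $x=x_j$ we have $Z=z_j\Gamma$. If $u_j>0$ and $z_j\in\cO$, then $x-\bar x_j$ divides both $\bar\Gamma$ and $\bar Z$, contrary to $\bar e=e$. So every point of $T$ has limit $\bar a$.

Let $P(x,z)$ be a general member of $H'$ on the middle plane. On the source it becomes
\[
G=\Gamma^kP(x,Z/\Gamma)\Big/\prod_j(x-x_j)^{u_j}.
\]
Since $\bar\Gamma\in\C[x]$, we get $\deg_z\bar P=\deg_y\bar G=k'$. The limit of $P$, as a curve of degree $k$, therefore has multiplicity $\rho$ at $\bar a$. By semicontinuity $\rho\geqslant\max u_j>\kappa/(e-1)$. This contradicts \eqref{drop}.

So $k=k'\leqslant\bar k\leqslant k$. Thus $(H_1,H')$ is stable and $\bar a$ is not a base point of $\bar\Psi$.

Finally let $\kappa<k$. We have seen that $\bar e=e$. On the blow-up along $a$, the special fibre of a general member of $H$ is then an irreducible section of the ruling, hence smooth. A common base point of $\bar J^{-1}$ and $\bar\Psi$, of multiplicity greater than $\kappa$ for $\bar\Psi$, would give $\deg\bar f<ek-\kappa$. This proves the last assertion.
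\end{proof}

We also need to recover the middle plane of a general composition.

\begin{lemma}\label{middle}
Let $\Phi\circ\Theta$ be a general composition of maps of coprime degrees, and let $H_1,H_2,H_3$ be the nets of its three planes. Let $Q$ and $Q'$ be the sets of base points of $\Phi$ and of $\Theta^{-1}$. Suppose that $(H_1,H_3)$ is stable and that:
\begin{itemize}
\item[(i)] in the $H_1$-plane, no point of $Q$ has the same limit as a base point of $\Theta$;
\item[(ii)] in the $H_3$-plane, $Q'$ is curvilinear and none of its points has the same limit as a base point of $\Phi^{-1}$.
\end{itemize}
Then $(H_1,H_2)$ is stable and $Q'$ is curvilinear in the $H_2$-plane.
\end{lemma}

\begin{proof}
Let $\cX$ be the family of Lemma \ref{graph} for $\Phi\circ\Theta$. Its special fibre $X_0$ is irreducible, so we may identify divisor classes on $\cX$ and on the generic fibre. We have
\begin{equation}\label{mid}
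H_3+A=(\deg\Phi)H_2,\qquad H_1+A'=(\deg\Theta)H_2,
\end{equation}
where $A$ and $A'$ are positive combinations of the exceptional divisors of $Q$ and $Q'$.

The base ideal of $\Phi\circ\Theta$ pulls back to the ideal of a Cartier divisor $A+A''$, where $A''$ lies over the base points of $\Theta$. By (i), $A$ and $A''$ are disjoint. So $A$ is Cartier and is supported on the full preimage of $Q$. Since $H_3+A+A''$ is a multiple of $H_1$, the class $H_3+A$ has degree zero on each curve in $A\cap X_0$. By (ii), the same holds for $A'$ and $H_1+A'$.

As the degrees are coprime, \eqref{mid} shows that $H_2$ is Cartier. It also shows that $H_2$ is nef on $X_0$. Since $H_1+H_3$ is ample, the curves of $H_2$-degree zero are exactly those in $A\cup A'$. A curve $C\subset A\cap X_0$ has $H_1\cdot C=H_2\cdot C=0$, so $A'\cdot C=0$. It does not lie in $A'$, since then $H_3\cdot C=0$ as well. Hence $A$ and $A'$ are disjoint.

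On a resolution of $X_0$, the class $H_2$ is nef with $H_2^2=1$ and $\chi(H_2)=3$. So $K\cdot H_2=-3$, and such a class is the pull-back of a line by a birational morphism. To see this, contract the $(-1)$-curves orthogonal to it. As $K+2H_2$ is not nef, the classification of extremal rays leaves only $(\PP^2,\cO(1))$.

Thus $H^1(X_0,H_2)=0$, and $H_2$ defines a morphism $\cX\to\PP^2\times\Delta$ which is birational on each fibre. So $(H_1,H_2)$ is stable. Over the limits of $Q'$, the morphisms given by $H_2$ and $H_3$ have the same fibres, namely the connected components of $A'\cap X_0$. Their targets are normal, hence isomorphic near these points. So $Q'$ is curvilinear in the $H_2$-plane.
\end{proof}

\section{Isolated types}\label{isol}

Let $\Omega$ be a general composition of six maps of Bertini type $(17;6^8)$. It has degree $\omega=17^6$, and eight base points of multiplicity $6\cdot17^i$ for each $i=0,\dots,5$. Let $\Theta=\Omega[25,T]$, where $T$ consists of all $48$ base points. Then $\Theta$ has odd degree $D=22\omega+3$. Its multiplicities $w_1,\dots,w_{49}$ are $w_1=D-\omega$ and the numbers $\omega-6\cdot17^i$. By a \emph{subsum} we mean the sum of the multiplicities over some set of base points.

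\begin{lemma}\label{gap}
No subsum for $\Theta$ lies in $[D-3,D]$ or in $[2D-3,2D]$.
\end{lemma}

\begin{proof}
Put $\eta=17^5$. Every subsum for $\Omega$ lies in an interval $[6j\eta,6j\eta+3\eta-3]$. So it avoids $[\omega-3,\omega]$ and $[2\omega-3,2\omega]$.

By taking complements, it is enough to treat $[D-3,D]$. If $w_1$ is used, the other terms must add up to a number in $[\omega-3,\omega]$. One term is too small and two are too large. If $w_1$ is not used and there are $22+c$ terms, the corresponding subsum for $\Omega$ lies in $[c\omega-3,c\omega]$. We have just excluded $c=1,2$. The values $c=0,3$ would require no term or all $48$ terms.
\end{proof}

Let $\Phi^{-1}$ have type $(512;504,8^{126},3^7)$. This is the type of a general composition of a de Jonqui\`eres map of degree $64$ with a map of Geiser type $(8;3^7)$. Form the general composition $\Phi\circ\Theta$, and keep the notation $H_1,H_2,H_3,Q,Q'$ of Lemma \ref{middle}. The map $\Xi_{-1}=(\Phi\circ\Theta)^{-1}$ has degree $512D$. It has multiplicities $504D,(8D)^{126},(3D)^7$, and $49$ further base points, which form $Q'$ and have total multiplicity $3D-3$. Put
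\[
e_0=64,\qquad\Xi_0=\Xi_{-1}[e_0,Q'].
\]
Then $r(\Xi_0)=261$. Fix one of the seven points of multiplicity $3D$ and call it $*$.

\begin{definition}
A \emph{tower} is a sequence $\Xi_i=\Xi_{i-1}[e_i,T_i]$, $1\leqslant i\leqslant N$, such that
\begin{equation}\label{tower}
|T_i|\leqslant e_i-2,\qquad8r(\Xi_i)\leqslant(e_i-3)(e_{i-1}-3),
\end{equation}
in which $*$ is flipped once and no other base point of $\Xi_0$ is flipped. Write $\Xi_N=\Xi_0\circ\Pi$. The \emph{invariants} of the tower are $\delta=\deg\Pi$, $s=r(\Pi)$, and the multiplicity $\mu$ of $\Pi^{-1}$ at $*$.
\end{definition}

Given a tower, put $\Psi=\Xi_N^{-1}$ and let $H'$ be the net of its target. The map $\Psi$ has $s+260$ base points, which is the number of all points blown up in the construction. So they are the $49$ base points of $\Theta$ and $s+211$ others, which include $Q$. We call the latter \emph{small}.

In the $H_2$-plane, $H'$ has degree $\lambda=2^{15}\delta-3\mu$ and multiplicity $\delta$ at each point of $Q'$. Its other base points there are the small points. Put $\lambda'=\lambda-3\delta$. Since $\mu<\delta$, we have $\lambda'>49\delta$. On the blow-up along $Q'$, the net $H'$ has class $\lambda'H_2-\delta K$. So the degree $k$ of $\Psi$, its multiplicities $W_i$ at the base points of $\Theta$, and the total multiplicity $\kappa$ of the small points are
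\[
k=\lambda'D+3\delta,\qquad W_i=\lambda'w_i+\delta,\qquad\kappa=3\lambda-3-49\delta<3\lambda'.
\]
In particular
\begin{equation}\label{sizes}
\kappa<W_i<k-\kappa.
\end{equation}

\begin{proposition}\label{isolated}
Let $T$ be the set of small points, and let $e=|T|+1=s+212$. Then the type $\tau$ of $f=\Psi[e,T]$ is isolated. Its degree is
\begin{equation}\label{degree}
d=\alpha\delta-\beta\mu+3,\qquad\alpha=(2^{15}-3)(eD-3)+3e+40,\quad\beta=3(eD-3).
\end{equation}
\end{proposition}

\begin{proof}
Formula \eqref{degree} is $d=ek-\kappa$, written out.

\emph{The set $B_\tau$ is open.}
A subsum for $\Psi$ has the form $\lambda'w+y$, where $w$ is a subsum for $\Theta$ and $0\leqslant y<3\lambda'+9\delta$. If it equals $ck$ with $c\in\{1,2\}$, then $cD-3\leqslant w\leqslant cD$, contrary to Lemma \ref{gap}. So no nonempty subsum for $\Psi$ is divisible by $k$.

The multiplicities in $\tau$ are $m_0=(e-1)k-\kappa$, the $2e-2$ numbers $k-u_j$, and the $W_i$. Suppose that one of them is a sum of two or more others.

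If it is some $W_i$, then by \eqref{sizes} it equals $\sum_{j\in S}W_j$. Then $\lambda'$ divides $(|S|-1)\delta$, which is impossible. If it is some $k-u_j$, then by \eqref{sizes} the summands are again among the $W_i$. Then $k$ is a subsum for $\Psi$, which is also impossible.

If it is $m_0$, reduce modulo $k$. The $W_i$ which occur, together with the $u_j$ for which $k-u_j$ does not occur, add up to a multiple of $k$. So this subsum is empty. Hence the summands are exactly the $e-1$ numbers $k-u_j$ with $u_j>0$.

Now let $g\in B_\tau$. By Remark \ref{lattice}, a curve exceptional over $X_g$ on its minimal resolution is either a $(-2)$-curve $E_i-E_j$ between points of equal multiplicity, or has class $E_0-\sum_{u_j>0}E_j$. The latter class has self-intersection $-e$ and is orthogonal to all the former. So Lemma \ref{open} applies.

\emph{The set $B_\tau$ is closed.}
By Theorem \ref{bcm}, a point $f_0$ in its closure is the special member of a family whose generic member has type $\tau$ and general base points. Their blow-up carries all the nets of the construction, and $(H,H')$ is stable.

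We apply Lemma \ref{peel}(b) to $f$. The small multiplicities are not all equal, because the de Jonqui\`eres factor of $\Xi_0$ contributes both $63\delta$ and $\delta$. We have $r(f)=2e+48$ and $l=k-W_1<k/21$. As $e>81$, this gives $8r(f)\,l<(e-1)k<d$. So $(H,H_1)$ and $(H_1,H')$ are stable. Also $\bar a$ is not the limit of a small point. By \eqref{sizes}, the limits of the base points of $\Theta$ differ from $\bar a$ and from all the $\bar q_j$.

Next we apply Lemma \ref{peel}(a) to $\Xi_N,\Xi_{N-1},\dots,\Xi_0$ in turn. For $i\geqslant1$ take $l=\deg\Xi_{i-2}$. Then $\deg\Xi_i>(e_i-3)(e_{i-1}-3)\,l$, and the hypotheses follow from \eqref{tower}. For $i=0$ take $l=8D$, and note that $8\cdot261\cdot8D<61\cdot512D$. We find that $(H_1,H_3)$ is stable. In the last application the flipped points have total multiplicity $3D-3<3D$, so we also obtain condition (ii) of Lemma \ref{middle}. Condition (i) holds because the points of $Q$ are among the $q_j$. Hence $(H_1,H_2)$ is stable and $Q'$ is curvilinear in the $H_2$-plane.

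Let $\cV$ be obtained from the $H_2$-plane by blowing up $Q'$, in order of nonincreasing multiplicity for $H_1$. By Lemma \ref{free}, $\cV$ maps to the $H_1$-plane, birationally on each fibre. The exceptional locus of this morphism is a divisor, so it lies over the base points of $\Theta$. Let $C\subset V_0$ be a curve with $H_1\cdot C=0$. Then $K\cdot C<49$. If $H_2\cdot C=0$, then even $K\cdot C\leqslant0$, because $Q'$ is curvilinear. In both cases $(\lambda'H_2-\delta K)\cdot C\geqslant0$.

Now blow up $a$, and then the $q_j$ in order of nonincreasing $u_j$. These centres avoid the exceptional locus just considered. Call the result $\cW$. The additional exceptional curves of $W_0$ have classes $E_{q_i}$ or $E_{q_i}-E_{q_j}$ with $i<j$, except for the strict transform of $E_{\bar a}$. Only points with $u_j=0$ lie on that curve. So $H'$ has nonnegative degree on all of them. The class $H$ is nef on $W_0$, since it is represented by the strict transform of the smooth member given by Lemma \ref{peel}.

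By Lemma \ref{free}, both $H$ and $H'$ are base point free on $\cW$. Thus the smooth family $\cW$ resolves all the maps $f_t$. By Remark \ref{lattice}, $f_0$ has type $\tau$.
\end{proof}

\section{The number of connected components}\label{count}

\begin{proposition}\label{lower}
Let $d$ be large, and let $n$ be the largest integer with $2^{(n+1)(n+40)}\leqslant d$. Then $\log_2I(d)\geqslant2^n-O(n^2)$.
\end{proposition}

\begin{proof}
Put $R=2^{n+1}$ and $L=R^4$. All implied constants are absolute.

\emph{Choice of the invariants.}
Choose a multiple $e$ of $3(40D+9)$ with $e=83L/8+O(1)$, and define $\alpha,\beta$ by \eqref{degree}. Then $\alpha=O(L)$ and $\alpha\equiv1\pmod3$. A prime dividing $\alpha$ and $eD-3$ divides $3e+40$, hence $40D+9$, hence $e$. It then divides both $3$ and $40$. So $\gcd(\alpha,\beta)=1$.

We can therefore choose an integer $h\in[2L^2,2L^2+\alpha)$ such that
\[
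\mu=9L^3-\tfrac92L^2-h\qquad\text{satisfies}\qquad\beta\mu\equiv3-d\pmod\alpha.
\]
Put $\delta=(d-3+\beta\mu)/\alpha$, and write $\delta=\mu\delta'-b$ with $0\leqslant b<\mu<R^{13}$. Then $R^{n+23}\leqslant\delta'\leqslant d$. By Proposition \ref{isolated}, each tower with invariants $\delta$, $\mu$ and $s=e-212$ gives an isolated type of degree $d$.

\emph{Construction of the towers.}
We build $\Pi$ from the identity by the operations of Definition \ref{ext}, treating $*$ as one of the general points. Degrees and multiplicities now refer to $\Pi$. Let $\delta_i$ be the degree after step $i$, with $\delta_0=1$. The new points of step $i$ have multiplicity $\delta_{i-1}$.

Begin with $14$ steps $[R,\emptyset]$. Mark $2^n$ new points of step $14$ and label them by $\{0,1\}^n$. Perform $n$ more steps of degree $R$, the $j$-th of which flips the marked points whose $j$-th coordinate is $1$. Before step $i$, each marked multiplicity is at most $\delta_{i-2}<\delta_{i-1}/2$. So a marked point was flipped at step $i$ exactly when its resulting multiplicity exceeds $\delta_{i-1}/2$. Its label can thus be recovered from its multiplicity, and the marked points end with distinct multiplicities.

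Add steps $[R,\emptyset]$ until, after $p=O(n)$ steps in all, $R^2\leqslant\delta'/\delta_p<R^3$. Since $\delta_i\leqslant R\delta_{i-1}$, every integer in $[0,\delta_p)$ can be written as $\sum_{i\leqslant p}c_i\delta_{i-1}$ with $0\leqslant c_i<R$.

Now let $U$ be \emph{any} set of marked points, and let $m(U)$ be its total multiplicity. We can solve
\[
e_{p+1}\delta_p-m(U)-\sum_{i\leqslant p}c_i\delta_{i-1}=\delta',\qquad R^2\leqslant e_{p+1}\leqslant R^3+4,\quad0\leqslant c_i<R.
\]
Step $p+1$ has degree $e_{p+1}$. It flips $*$, the set $U$, and $c_i$ unmarked new points of step $i$ for each $i\leqslant p$. The degree is then $\delta'$. At least $R-1$ new points of each of the first $13$ steps are still unflipped.

Step $p+2$ is $[L,\emptyset]$. Step $p+3$ has degree $3L$ and flips $3L/2$ new points of step $p+2$. The degree becomes $(3L^2-3L/2)\delta'$. These two steps leave $L/2-2$ points of multiplicity $\delta'$, $3L/2$ points of multiplicity $(L-1)\delta'$, and $9L/2-2$ points of multiplicity $L\delta'$.

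Put $u=\lceil h/L\rceil=2L+O(1)$. For an integer $0\leqslant n_1\leqslant L/4$, put $n_2=n_1+Lu-h$ and $n_3=u-n_2$. Then $0\leqslant n_2<5L/4$, $0\leqslant n_3\leqslant u$, and
\[
n_1+(L-1)n_2+Ln_3=h.
\]
The last step has degree $3L$. It flips $n_1,n_2,n_3$ points of the three kinds just listed. It also flips at most $13R$ of the remaining new points of the first $13$ steps, with total multiplicity $b$. The final degree is $\mu\delta'-b=\delta$.

Let $H''$ be the net after step $p+1$, so that $H''\cdot E_*=1$. The last three de Jonqui\`eres maps compose to a map of degree $\mu$. So $H'$ is $\mu H''$ minus a combination of curves, which lie over general points or over the points used to obtain $b$. These curves are disjoint from $E_*$. Hence $H'\cdot E_*=\mu$.

The number of base points of $\Pi$ is
\[
s=2L+\tfrac92L+(6L-n_1-u)+O(R^3)=\tfrac{21}2L-n_1+O(R^3),
\]
where the error does not depend on $n_1$. So some $n_1=L/8+O(R^3)$ gives $s=e-212$.

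It remains to check \eqref{tower}. The bounds on $|T_i|$ are clear from the construction. The second inequality reads $8(2R+260)\leqslant61(R-3)$ for $i=1$. For $i\geqslant2$ it follows from $r(\Xi_i)=O(ne_i)$ and $e_{i-1}\geqslant R$. So each $U$ gives a tower with the required invariants.

\emph{Counting the types.}
The numbers $k$ and $W_i$ do not depend on $U$. So the type of $f$ determines that of $\Psi$, and hence that of $\Xi_N$. Consider a marked point with multiplicity $m$ after step $p$. In $\Xi_N$ it has multiplicity $m\deg\Xi_0$ if it is not in $U$, and $(\delta_p-m)\deg\Xi_0$ if it is. These $2^{n+1}$ numbers are distinct. The unmarked points of $\Xi_N$ have only $O(n)$ distinct multiplicities. So the type determines $U$ up to $O(n)$ elements, and each type comes from at most $2^{O(n^2)}$ of the $2^{2^n}$ sets $U$.
\end{proof}

\begin{lemma}\label{upper}
Put $M=\exp\sqrt{\ln2\,\ln d}$. A type of degree $d\geqslant2$ has $O(M\ln d)$ distinct multiplicities.
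\end{lemma}

\begin{proof}
Consider a type $(n;m_1,m_2,\dots)$ with $n\geqslant2$ and $m_1$ maximal, and put $k=n-m_1$. We have $m_j\leqslant k$ for $j\geqslant2$. By \eqref{noether}, $m_1>k/2$ and
\begin{equation}\label{red}
\sum_{j\geqslant2}m_j=2n+k-3,\qquad\sum_{j\geqslant2}m_j(k-m_j)=2k^2-3k+1.
\end{equation}
It follows that $\sum_{j\geqslant2}m_j(m_j-k/2)>k(m_1-k/2)$. Each term on the left is at most the right side, so at least two of these $m_j$ exceed $k/2$.

Take all such points, omitting one if their number is odd. Apply the de Jonqui\`eres map which has the first point as its centre and these as its simple points. The degree drops to some $n'<n$, the multiplicity $m_1$ becomes $n'-k$, and each chosen $m_j$ becomes $k-m_j$. Now at most one $m_j$ with $j\geqslant2$ exceeds $k/2$. So \eqref{red} gives $2n'+k-3\leqslant5k-4$, whence $n'<2k$. Every point used in this step therefore had multiplicity greater than $n'/4$.

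Start from degree $d$ and repeat until the degree is $1$ and all multiplicities are $0$. Call a step \emph{long} if $n\geqslant Mn'$, and \emph{short} otherwise. There are at most $\ln d/\ln M$ long steps.

The short steps with $2^j\leqslant n<2^{j+1}$ are consecutive. Each point that they use has multiplicity greater than $2^j/(4M)$ before the first of them. By \eqref{noether} there are at most $24M$ such points. So only $O(M\ln d)$ points are used in a short step or are the centre of a long one.

For any other point, the initial multiplicity is determined by the set of long steps which use it. This leaves at most $2^{\ln d/\ln M}=M$ values.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}.}]
In Proposition \ref{lower} we have $n=\sqrt{\log_2d}+O(1)$. Hence
\[
\ln\ln I(d)\geqslant n\ln2-O(1)=\sqrt{\ln2\,\ln d}-O(1).
\]
A type of degree $d$ is given by its distinct multiplicities, each less than $d$, and by the number of times each occurs, which is less than $3d$. By Theorem \ref{bcm} and Lemma \ref{upper}, $\ln N(d)=O(M\ln^2d)$. Taking logarithms gives the upper bound.
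\end{proof}

\end{document}
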